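\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\F{\mathcal{F}_{q}}
\def\E{\mathbb{E}}
\def\uX{\underline{X}}
\def\ux{\underline{x}}
\def\hY{\hat{Y}}

\newtheorem{remark}{\it Remark}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{\it Example}

\begin{document}

\title{Nested coset codes achieve the computation capacity of nearly additive multiple access channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest rate at which the sum of independent uniform sources over a finite field can be computed over a discrete memoryless multiple access channel (MAC). Padakandla and Pradhan \cite{PP} achieved the rate $\max\,[\min_j H(X_j)-H(X_1\oplus\cdots\oplus X_K|Y)]$ with nested coset codes. We prove a matching converse, valid for all codes. Their rate is the capacity of every MAC that is sufficiently close to a nondegenerate symmetric additive MAC and whose departure from additivity affects the users comparably. These channels include a full-dimensional open set on which linear computation coding falls short of the capacity and the cut-set bound exceeds it. The same technique gives the capacity of a binary MAC with on-off fading in an explicit range. In particular, the modulo-sum capacity of the erasure MAC of Khisti, Hern and Narayanan is $1-2\epsilon$ bits for $\epsilon\le 1/6$.
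\end{abstract}

\section{Introduction}
Suppose that several terminals share a noisy channel to one receiver, and that the receiver wants only the sum of their data over a finite field. The obvious strategy is to deliver all the data and then add. K\"orner and Marton \cite{KM} discovered, in distributed source coding, that a common linear code can do better. Nazer and Gastpar \cite{NG} carried this idea over to the MAC. If the MAC adds its inputs and passes the sum through a symmetric channel, their linear computation coding (LCC) meets the cut-set bound and is therefore optimal.

Padakandla and Pradhan \cite{PP} removed the requirement that the channel add. Their encoders pick typical words from cosets of a common linear code, and their decoder looks for the sum of the transmitted words. Lim et al.\ \cite{Lim} extended the scheme to many users and unequal rates. How good is it? Once the MAC departs from additivity, however slightly, the cut-set bound in general exceeds its rate. Can some other code recover part of the difference?

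The known converses do not decide this. Sen, Lim and Kim \cite{SLK} found the best rates of the random nested coset ensemble, and left the optimization over all encoders open. Khisti, Hern and Narayanan \cite{KHN} improved on the cut-set bound for an erasure MAC, but their bounds meet only at the two extreme erasure probabilities. Karamchandani, Niesen and Diggavi \cite{KND} showed that the cut-set bound is loose for most pairs of a function and a deterministic channel. In the source coding problem, Nair and Wang \cite{NW} gave conditions under which linear codes are optimal for a weighted sum rate, while Tsujino and Watanabe \cite{TW} showed that multi-letter layered codes can yield gains. It is thus not evident that a single-letter rate should remain exact away from the additive channels.

In this article we show that it does. Theorem \ref{thm:main} states that the rate of \cite{PP} is exactly the computation capacity of nearly additive MACs, for any number of users, under a balance condition that holds for every MAC symmetric in its users. Theorem \ref{thm:fading} gives the capacity of a fading MAC in an explicit range, and closes the gap in \cite{KHN} for $\epsilon\le1/6$.

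Three features of these results deserve mention. First, the converse places no algebraic restriction on the code. Second, it matches the nonuniform input distributions for which nesting was introduced, including the exact rate cost of shaping. Third, it holds on an open set of MACs on which the cut-set bound is loose, and we know of no earlier capacity result for this problem with that property. Our tools are auxiliary receivers, in the spirit of Gohari and Nair \cite{GN}, the telescoping identity of Csisz\'ar and K\"orner \cite{CK}, and comparison with erasure channels as in \cite{PW}. The new step is to chain two auxiliary receivers so that their multi-letter error terms cancel.

\section{Preliminaries and Problem statement}

\subsection{Notation}
There are $K\ge2$ users, each with input alphabet the finite field $\F$. We write $\uX=(X_1,\dots,X_K)$ and $S=X_1\oplus\cdots\oplus X_K$, and we let $X_{-j}$ denote all inputs other than $X_j$. The sum of the coordinates of $\ux$ is written $s$. Logarithms are natural, and $\|\cdot\|$ is the $\ell_1$ norm. For real functions on $\F$ we put $\langle f,g\rangle=\frac1q\sum_a f(a)g(a)$ and $|f|^2=\langle f,f\rangle$.

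A \emph{receiver} $J$ is a memoryless channel from $\uX$ to a finite alphabet, and $J$ also denotes its output. If $p$ is a pmf or a signed measure on $\F^K$, then $p_J$ and $p_S$ are its images. We use the standard bounds
\begin{equation}\label{eq:pinsker}
\tfrac12\|p-p'\|^2\le D(p\|p')\le\sum_z\frac{(p(z)-p'(z))^2}{p'(z)} .
\end{equation}
We also use the following fact \cite{Cohen}: a channel whose rows are pairwise within total variation distance $\tau$ multiplies relative entropy by at most $\tau$.

\subsection{Problem statement}
Let $W(y|\ux)$ be a MAC with a finite output alphabet, used without feedback. User $j$ observes $M_j$, the $M_j$ are independent and uniform on $\F^k$, and the receiver wants $T=M_1\oplus\cdots\oplus M_K$.

\begin{definition}
An $(n,k)$ code consists of $K$ arbitrary maps $M_j\mapsto X_j^n\in\F^n$ and a map from $Y^n$ to an estimate of $T$. Its rate is $\frac kn\log q$. The \emph{computation capacity} $C(W)$ is the supremum of the limiting rates of sequences of codes whose average error probability tends to zero.
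\end{definition}

By Fano's inequality, if $I(T;Y^n)\le nR$ for every code, then $C(W)\le R$.

\subsection{Nested coset coding}
Define
\begin{equation}\label{eq:alpha}
\alpha(W)=\max\Big[\min_j H(X_j)-H(S|Y)\Big],
\end{equation}
where the maximum is over independent inputs. For $K=2$, this is the rate of \cite[Theorem 1]{PP} with the auxiliary variables equal to the inputs. Uniform inputs give the rate of unshaped linear codes, which we denote by $I_0=\log q-H(S|Y)$.

\begin{lemma}[\cite{PP,Lim}]\label{lem:ach}
$C(W)\ge\alpha(W)$.
\end{lemma}
\begin{IEEEproof}
We include a short proof by the binning method of \cite{YAG}. Take $R'>H(S|Y)$ and $R+R'<\min_jH(X_j)$. Draw the $X_j^n$ independently and i.i.d., and draw uniformly random matrices $A,A'$ of rates $R,R'$. Put $M_j=AX_j^n$ and $F_j=A'X_j^n$. By the leftover hash lemma, on average over the matrices, the tuple $(M_j,F_j)_j$ is asymptotically uniform in total variation. By linear Slepian--Wolf coding, $S^n$ can be decoded from $Y^n$ and $A'S^n=\bigoplus_jF_j$. This gives $AS^n=T$. Now make $(M_j,F_j)$ exactly uniform, and let encoder $j$ draw $X_j^n$ from its conditional law given $(M_j,F_j)$. The error probability changes by a vanishing amount. Finally, fix the matrices, the $F_j$ and the encoders' randomness.
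\end{IEEEproof}

The cut-set argument reveals $X_{-j}$ to the receiver. For independent inputs,
\begin{equation}\label{eq:gap}
I(X_j;Y|X_{-j})=H(X_j)-H(S|Y)+I(S;X_{-j}|Y).
\end{equation}
Cuts containing further users give larger values. The last term of (\ref{eq:gap}) is what a matching converse must remove.

\section{Optimality of nested coset codes for a nearly additive MAC}
We first define the channels under study and state the main theorem. Its proof is followed by examples.

\begin{definition}
A channel $V(y|s)$ with input alphabet $\F$ is \emph{regular} if its rows are linearly independent and the uniform input achieves its capacity. A MAC $W$ with the same output alphabet is \emph{$\varepsilon$-close} to $V$ if $\|W(\cdot|\ux)-V(\cdot|s)\|\le\varepsilon$ for every $\ux$.
\end{definition}

Every binary-input symmetric channel of positive capacity is regular. So is $Y=S\oplus Z$ whenever the Fourier transform of the law of $Z$ has no zeros. Transition probabilities equal to zero are allowed.

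\begin{definition}
Let $Q^0$ be the law of $(\uX,Y)$ under independent uniform inputs. The \emph{drift} of user $j$ is the mean-zero function
\[
g_j(a)=\E_{Q^0}\big[\log Q^0(S|Y)\,\big|\,X_j=a\big]-\E_{Q^0}\big[\log Q^0(S|Y)\big].
\]
Put $\gamma=\sum_j|g_j|$. The MAC is \emph{$b$-balanced} if $|g_i|\le b|g_j|$ for all $i,j$.
\end{definition}

The drift measures the first-order benefit of biasing one user's input. A MAC that is invariant under permutations of the users is $1$-balanced.

\begin{thm}\label{thm:main}
Fix $q$, $K$ and a regular channel $V$.
\begin{enumerate}
\item[(i)] For every $b\ge1$ there is an $\varepsilon>0$ such that every $b$-balanced MAC $W$ that is $\varepsilon$-close to $V$ satisfies
\[
C(W)=\alpha(W).
\]
\item[(ii)] Without any balance assumption, $C(W)=I_0+(\frac12+o(1))\gamma^2$ as $W\to V$.
\end{enumerate}
\end{thm}

We outline the argument before giving it. We replace $Y$ by a receiver $J'$ for which the last term of (\ref{eq:gap}) vanishes, so that revealing $X_{-j}$ costs nothing. The replacement is paid for by a single-letter comparison and by one error term, which measures how far $J'^n$ is from being i.i.d. To cancel this term we run the argument a second time. The second run starts from an enhanced receiver $\hY$, which sees more of the inputs than $Y$ but, letter by letter, learns nothing more about $S$. It ends at a very weak receiver $J''$. The error term of $J''$ is then absorbed by the slack in the cut-set bounds for the receivers $J'$ of all the users.

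\subsection{An inequality for an arbitrary MAC}
Fix a product pmf $Q=Q_1\times\cdots\times Q_K$ of full support. We also write $Q$ for the joint law of the inputs and the outputs of any receivers. For a receiver $J$ and an arbitrary pmf $p$ on $\F^K$, define
\begin{align}
D_J(p)&=D(p_J\|Q_J),\nonumber\\
\Gamma_J(p)&=\E_p\log\frac{p_J(J)}{Q(J|S)}=D(p_{J|S}\|Q_{J|S}|p_S)-I_p(S;J).\label{eq:Gamma}
\end{align}
Inequalities between these functions are understood to hold for every $p$.

Fix also a code, and let $P$ and $\E$ refer to the law it induces. Define
\begin{align*}
\Delta(J)&=\E\log\frac{P(J^n)}{\prod_tQ(J_t)}, &
\Delta_j(J)&=\E\log\frac{P(J^n|X_{-j}^n)}{\prod_tQ(J_t|X_{-j,t})},\\
G(J)&=\E\log\frac{P(J^n|T)}{\prod_tQ(J_t|S_t)}, &
L_j&=\sum_{t=1}^n\E\log\frac{Q(S_t|Y_t)}{Q_j(X_{jt})}.
\end{align*}
All four are finite because $Q$ has full support. The first two are relative entropies and hence nonnegative.

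\begin{lemma}\label{lem:compare}
If $\Gamma_J\le\Gamma_{J'}$, then $G(J)\le G(J')$. If $D_J\le D_{J'}$, then $\Delta(J)\le\Delta(J')$. The second statement also holds for channels with a single input $X_j$ and reference pmf $Q_j$.
\end{lemma}
\begin{IEEEproof}
Generate $J^n$ and $J'^n$ independently given $\uX^n$, and let $U_t=(J_1,\dots,J_{t-1},J'_{t+1},\dots,J'_n)$. Telescoping gives
\[
H(J^n|T)-H(J'^n|T)=\sum_t\big[H(J_t|U_t,T)-H(J'_t|U_t,T)\big].
\]
Let $p_t$ be the conditional law of $\uX_t$ given $(U_t,T)$. Given $\uX_t$, the outputs at time $t$ are independent of $(U_t,T)$. Therefore
\[
G(J)-G(J')=\sum_t\E\big[\Gamma_J(p_t)-\Gamma_{J'}(p_t)\big].
\]
Omitting $T$ gives the same identity with $\Delta$ and $D$ in place of $G$ and $\Gamma$, for any input alphabet.
\end{IEEEproof}

\begin{definition}
A pair of receivers $(\hY,J)$ is \emph{$j$-admissible} if
(a) $\hY=(Y,B)$ with $I_Q(S;B|Y)=0$,
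(b) $I_Q(S;X_{-j}|J)=0$, and
(c) $\Gamma_{\hY}\le\Gamma_J$.
The case $\hY=Y$ is allowed.
\end{definition}

\begin{lemma}\label{lem:key}
Suppose that $(Y,J')$ and $(\hY,J'')$ are $j$-admissible and that $D_{J'}\le D_{\hY}$. Then every code satisfies
\begin{equation}\label{eq:key}
2I(T;Y^n)\le 2L_j+\Delta(J'')-\Delta_j(J').
\end{equation}
\end{lemma}
\begin{IEEEproof}
For any receiver $J$, the definitions and Bayes' rule give
\begin{equation}\label{eq:decomp}
I(T;J^n)=G(J)+\sum_t\E\log\frac{Q(S_t|J_t)}{Q(S_t)}-\Delta(J).
\end{equation}
Let $(\hY,J)$ be any $j$-admissible pair. The pair $(S,X_{-j})$ determines $\uX$, so (b) gives
\[
\frac{Q(J|\uX)}{Q(J|X_{-j})}=\frac{Q(S|J,X_{-j})}{Q(S|X_{-j})}=\frac{Q(S|J)}{Q_j(X_j)} .
\]
Since $T$ is independent of $X_{-j}^n$,
\[
I(T;J^n)\le I(X_j^n;J^n|X_{-j}^n)=\sum_t\E\log\frac{Q(S_t|J_t)}{Q_j(X_{jt})}-\Delta_j(J).
\]
Comparing this with (\ref{eq:decomp}), and using (c) and Lemma \ref{lem:compare}, we obtain
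\[
G(\hY)\le G(J)\le\sum_t\E\log\frac{Q(S_t)}{Q_j(X_{jt})}+\Delta(J)-\Delta_j(J).
\]
Now apply (\ref{eq:decomp}) to $\hY$, noting that $Q(S|\hY)=Q(S|Y)$ by (a). This yields
\begin{equation}\label{eq:one}
I(T;Y^n)\le I(T;\hY^n)\le L_j-\Delta(\hY)+\Delta(J)-\Delta_j(J).
\end{equation}
Add the instances of (\ref{eq:one}) for $(Y,J')$ and $(\hY,J'')$. Lemma \ref{lem:compare} gives $\Delta(J')\le\Delta(\hY)$. Dropping the nonpositive terms $-\Delta(Y)$ and $-\Delta_j(J'')$ leaves (\ref{eq:key}).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $A\subseteq\{1,\dots,n\}$ contain each time independently with probability $a$, and put
\[
E_j(a)=\E_A\,D\big(P_{(X_{jt})_{t\in A}}\,\big\|\,Q_j^{|A|}\big).
\]
This is the value of $\Delta$ for an erasure channel that shows $X_j$ with probability $a$. Relative entropy from a product measure is superadditive over disjoint sets of coordinates. Hence, for every positive integer $N$,
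\begin{equation}\label{eq:super}
E_j(a)\ge N E_j(a/N),\qquad E_j(a)\ge a\sum_tD(P_{X_{jt}}\|Q_j).
\end{equation}
The following lemma supplies the receivers. It is proved in Appendix \ref{app:rec}.

\begin{lemma}\label{lem:rec}
There is a $\kappa\in(0,1)$, depending only on $V$, with the following property. Let $\eta\in(0,1)$. If $W$ is close enough to $V$ and $Q$ is close enough to uniform, then for each $j$ there are receivers $\hY,J',J''$ that satisfy the hypotheses of Lemma \ref{lem:key}, and for every code
\[
\Delta_j(J')\ge E_j(\kappa),\qquad \Delta(J'')\le\sum_{i=1}^KE_i(\eta).
\]
\end{lemma}

Fix $\lambda_0\in(0,1/K)$, and let $\Lambda$ be the set of probability vectors $\lambda$ with all $\lambda_j\ge\lambda_0$. For a product pmf $Q$, define
\begin{align*}
\Phi_\lambda(Q)&=\sum_j\lambda_jH(Q_j)-H_Q(S|Y),\qquad \Psi(\lambda)=\max_Q\Phi_\lambda(Q),\\
\ell(\ux)&=\sum_yW(y|\ux)\log Q(s|y)-\sum_j\lambda_j\log Q_j(x_j).
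\end{align*}
Write $Q_j=(1+u_j)/q$, where $u_j$ has mean zero. The next lemma is proved in Appendix \ref{app:max}.

\begin{lemma}\label{lem:max}
As $W\to V$, we have $\gamma\to0$, and the following hold uniformly in $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] $\Phi_\lambda$ has a unique maximizer, and it satisfies $u_j=g_j/\lambda_j+o(\gamma)$.
\item[(b)] At this maximizer, $\max\ell-\min\ell=o(1)$.
\item[(c)] Whenever all $u_j=O(\gamma)$,
\[
H(Q_j)=\log q-\tfrac12|u_j|^2+o(\gamma^2),\qquad
\log q-H_Q(S|Y)=I_0+\sum_j\langle g_j,u_j\rangle+o(\gamma^2).
\]
\end{enumerate}
\end{lemma}

\emph{Step 1: the converse.} We claim that, for $W$ close enough to $V$,
\begin{equation}\label{eq:conv}
C(W)\le\Psi(\lambda)\quad\text{for all }\lambda\in\Lambda .
\end{equation}
Let $Q$ maximize $\Phi_\lambda$. Choose an integer $N\ge2/\lambda_0$ and put $\eta=\kappa/N$. By Lemma \ref{lem:max}(a), Lemma \ref{lem:rec} applies. Average (\ref{eq:key}) over $j$ with weights $\lambda_j$ and use (\ref{eq:super}):
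\[
2I(T;Y^n)\le2\sum_j\lambda_jL_j+\sum_i\big[E_i(\eta)-\lambda_iE_i(\kappa)\big]
\le2\sum_j\lambda_jL_j-\frac{\lambda_0}{2}\sum_iE_i(\kappa).
\]
Put $v_{it}=P_{X_{it}}-Q_i$. Since $\sum_j\lambda_jL_j=\sum_t\E\,\ell(\uX_t)$, the bounds (\ref{eq:super}) and (\ref{eq:pinsker}) give
\begin{equation}\label{eq:letters}
I(T;Y^n)\le\sum_t\Big[\E\,\ell(\uX_t)-\frac{\lambda_0\kappa}{8}\sum_i\|v_{it}\|^2\Big].
\end{equation}
The users are independent, so $\uX_t$ has law $\prod_i(Q_i+v_{it})$. Expand $\E\,\ell(\uX_t)$ in the $v_{it}$.

The constant term is $\E_Q\ell=\Psi(\lambda)$. The term linear in $v_{it}$ is the derivative of $\Phi_\lambda$ at $Q$ in the direction $v_{it}$, and it vanishes because $Q$ is an interior maximizer. Each remaining term contains at least two factors $v_{it}$, and is unchanged when a constant is subtracted from $\ell$. By Lemma \ref{lem:max}(b), these terms total at most $o(1)\sum_i\|v_{it}\|^2$ in absolute value, uniformly over all codes. Thus every bracket in (\ref{eq:letters}) is at most $\Psi(\lambda)$ once $W$ is close enough to $V$. This proves (\ref{eq:conv}).

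\emph{Step 2: part (i).} Take $\lambda_0=1/(2Kb)$. Let $\lambda$ minimize $\Psi$ on $\Lambda$, and let $Q$ be the corresponding maximizer. We show that all the entropies $H(Q_j)$ are equal. If $\gamma=0$, then $Q$ is uniform by Lemma \ref{lem:max}(a). So assume $\gamma>0$.

Because the maximizer is unique, Danskin's theorem shows that moving weight from $\lambda_k$ to $\lambda_i$ changes $\Psi$ at the rate $H(Q_i)-H(Q_k)$. Suppose that $\lambda_i=\lambda_0$, and choose $k$ with $\lambda_k\ge1/K$. Put $\bar g=\max_j|g_j|$, so that $\bar g\ge\gamma/K$. Balance and Lemma \ref{lem:max}(a) give
\[
|u_i|\ge2K\bar g-o(\gamma),\qquad |u_k|\le K\bar g+o(\gamma).
\]
Hence $H(Q_i)<H(Q_k)$ by Lemma \ref{lem:max}(c), which contradicts the minimality of $\lambda$.

All weights therefore exceed $\lambda_0$, so weight can be moved in every direction, and minimality forces the $H(Q_j)$ to be equal. It follows that $\Psi(\lambda)\le\alpha(W)$. Together with (\ref{eq:conv}) and Lemma \ref{lem:ach}, this proves (i).

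\emph{Step 3: part (ii).} If $\gamma=0$, then Step 2 gives $C(W)=I_0$. Otherwise, Lemma \ref{lem:max} gives
\[
\Psi(\lambda)=I_0+\sum_j\frac{|g_j|^2}{2\lambda_j}+o(\gamma^2).
\]
With $\lambda_j=\lambda_0+(1-K\lambda_0)|g_j|/\gamma$, the sum is at most $\gamma^2/(2(1-K\lambda_0))$. Since $\lambda_0$ can be arbitrarily small, (\ref{eq:conv}) gives the upper bound.

For the lower bound, take $u_j=\gamma g_j/|g_j|$, or $u_j=0$ if $g_j=0$. By Lemma \ref{lem:max}(c), the bracket in (\ref{eq:alpha}) equals $I_0-\frac12\gamma^2+\gamma^2+o(\gamma^2)$. \hfill$\blacksquare$

\begin{remark}
On the channels of Theorem \ref{thm:main}(i), nothing is gained by the auxiliary variables of \cite[Theorem 1]{PP}, by the layered scheme of \cite[Theorem 2]{PP}, or by their multi-letter versions. Moreover, the converse uses only that the inputs are independent and that $T$ is independent of each $X_{-j}^n$. Replacing the sum by a function given by any other Latin square, or Latin hypercube, therefore cannot raise the rate.
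\end{remark}

\begin{example}\label{ex:binary}
Let $q=K=2$ and $Y=S\oplus Z$, where $Z=1$ with probability $z_{x_1x_2}$. Every MAC with binary inputs and a binary output has this form. Let all four probabilities be near a fixed $z\in(0,\frac12)$. Put
\[
\omega_s=\log\frac{Q^0(S=s|Y=s)}{Q^0(S=s|Y\ne s)},\qquad
a_0=(z_{11}-z_{00})\omega_0,\qquad a_1=(z_{10}-z_{01})\omega_1 .
\]
Direct substitution gives $|g_1|=\frac14|a_0+a_1|$ and $|g_2|=\frac14|a_0-a_1|$. Hence
\[
C(W)=I_0+\big(\tfrac18+o(1)\big)\max\{a_0^2,a_1^2\}.
\]
The exact equality $C(W)=\alpha(W)$ holds near the additive channel whenever $|a_0|/|a_1|$ stays away from $1$. In the four-dimensional space of these MACs, the set on which the equality holds therefore contains an open set and has Lebesgue density one at the additive channel.
\end{example}

\begin{example}\label{ex:pp}
In Example \ref{ex:binary}, take $z_{01}=z_{10}=z_{11}=0.1$ and $z_{00}=0.1+t$. The value $t=0.1$ gives \cite[Example 4]{PP}. For all sufficiently small $t\ne0$,
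\[
C(W)=\alpha(W)=I_0+\big(\tfrac12+o(1)\big)(t\log3)^2>I_0,
\]
so shaping is necessary.

The capacity is also strictly below the cut-set bound. Indeed, at the optimal $Q$, the equality $I(S;X_2|Y)=0$ would require
\[
Q_1(0)^2\,W(y|0,0)=Q_1(1)^2\,W(y|1,1)\quad\text{for both }y,
\]
and this forces $t=0$. The same holds for $I(S;X_1|Y)$, and (\ref{eq:gap}) gives the claim. By continuity, both strict inequalities persist on an open set of MACs around each such channel.
\end{example}

\section{Computing the sum over a MAC with on-off fading}
Lemma \ref{lem:key} is not confined to small perturbations, as we now show. Let $q=K=2$ and
\[
Y=(H_1,H_2,H_1X_1\oplus H_2X_2\oplus Z).
\]
The noise $Z$ is Bernoulli with parameter $z\in[0,\frac12]$. The state $(H_1,H_2)$ equals $(1,1)$, $(1,0)$, $(0,1)$ with probabilities $\pi_0,\pi_1,\pi_2$, and equals $(0,0)$ otherwise. The state and the noise are independent, i.i.d.\ in time, and unknown to the encoders. Let $c_z=\log2-H(Z)$.

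\begin{thm}\label{thm:fading}
If $\pi_0\ge2(\pi_1+\pi_2)$, then $C(W)=\pi_0c_z$.
\end{thm}
\begin{IEEEproof}
Lemma \ref{lem:ach} with uniform inputs gives achievability. For the converse, take $Q$ uniform, so that $L_1=L_2=n\pi_0c_z$.

Let $O_0,O_1,O_2$ be $S,X_1,X_2$ observed through independent copies of the noise. A combination such as $aO_0+a'O_2$ denotes the receiver that selects a component with the indicated probability, announces its choice, and outputs nothing with the remaining probability. Both $D$ and $\Gamma$ are linear in such combinations. In this notation $Y=\pi_0O_0+\pi_1O_1+\pi_2O_2$.

Given $p$, let $m_0,m_1,m_2$ be the absolute values of the means of $(-1)^S,(-1)^{X_1},(-1)^{X_2}$. Then $D_{O_i}(p)=f(m_i)$, where $f$ is convex and nondecreasing on $[0,1]$, with $f(0)=0$ and $f(1)=c_z$. Also,
\[
\Gamma_{O_0}=f(m_0)-c_z\le0,\qquad\Gamma_{O_1}=f(m_1),\qquad\Gamma_{O_2}=f(m_2).
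\]
Since $X_2=S\oplus X_1$, a union bound gives $m_2\ge m_0+m_1-1$. Convexity then gives $f(m_0)+f(m_1)\le f(1)+f(m_2)$. This is the first of the following inequalities:
\begin{equation}\label{eq:fad}
\Gamma_{O_1}\le\Gamma_{O_2}-\Gamma_{O_0},\qquad
\Gamma_{(O_0,O_2)}\le\Gamma_{O_2},\qquad
D_{(O_0,O_2)}\ge D_{O_2}.
\end{equation}
The second follows from $H(O_0|O_2)\ge H(Z)$, and the third is data processing.

For $j=1$, take
\begin{align*}
\hY&=(\pi_0-\pi_1)O_0+\pi_1(O_0,O_2)+\pi_1O_1+\pi_2O_2,\\
J'&=(\pi_0-\pi_1)O_0+(\pi_1+\pi_2)O_2,\\
J''&=(2\pi_1+\pi_2)O_2 .
\end{align*}
Conditions (a) and (b) of admissibility hold because $S$ and $X_2$ are independent under $Q$. From (\ref{eq:fad}),
\[
\Gamma_Y\le\Gamma_{J'},\qquad
\Gamma_{\hY}\le(\pi_0-2\pi_1)\Gamma_{O_0}+\Gamma_{J''}\le\Gamma_{J''},\qquad
D_{J'}\le D_{\hY}.
\]
Given $X_2^n$, the component $O_0$ is equivalent to $O_1$, and $O_2$ is pure noise. Since $X_1^n$ is independent of $X_2^n$, we have $\Delta_1(J')=\Delta((\pi_0-\pi_1)O_1)$. Lemma \ref{lem:key} now reads
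\[
2I(T;Y^n)\le2n\pi_0c_z+\Delta\big((2\pi_1+\pi_2)O_2\big)-\Delta\big((\pi_0-\pi_1)O_1\big).
\]
Add to this the same inequality with the users exchanged. By data processing, $\Delta(aO_j)$ is nondecreasing in $a$. The hypothesis says that $2\pi_1+\pi_2\le\pi_0-\pi_2$ and $2\pi_2+\pi_1\le\pi_0-\pi_1$. The four $\Delta$ terms therefore have a nonpositive sum, and $I(T;Y^n)\le n\pi_0c_z$.
\end{IEEEproof}

\begin{example}
The erasure MAC of \cite{KHN} has $z=0$, $\pi_1=\pi_2=\epsilon$ and $\pi_0=1-2\epsilon$. For $\epsilon\le1/4$, the bounds proved there are $1-2\epsilon\le C\le1-\frac43\epsilon$ bits, and the cut-set bound is $1-\epsilon$. Theorem \ref{thm:fading} gives $C=1-2\epsilon$ for all $\epsilon\le1/6$. If instead each link is off independently with probability $\epsilon$, the theorem gives $C=(1-\epsilon)^2c_z$ for all $\epsilon\le1/5$ and every noise level.
\end{example}

\appendices
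\section{Construction of the auxiliary receivers}\label{app:rec}
We prove Lemma \ref{lem:rec}. Let $W$ be $\varepsilon$-close to $V$, and put $m=q^{K-1}$. Since the rows of $V$ are independent, there is a $\sigma\in(0,1]$ with $\|wV\|\ge\sigma\|w\|$ for all $w\in\mathbb{R}^q$. Set
\[
c=\frac{\sigma^2}{4q},\quad \rho=\frac{c}{8q},\quad \kappa=\frac{\rho^2}{16q},\quad
\delta''=\min\Big\{\frac\eta2,\frac{\sqrt c}{6}\Big\},\quad
\beta=\frac{(\delta'')^2}{64m},\quad \delta'=\frac{\beta\sigma^2}{64m}.
\]
Below, $o(1)$ refers to $\varepsilon\to0$ and $Q$ tending to uniform, with these constants fixed. It is uniform in $p$. We use repeatedly that $(\max\{a-a',0\})^2\ge a^2/2-a'^2$ for $a,a'\ge0$.

\emph{The enhanced receiver.} For each $(s,y)$ of positive probability, maximally couple $Q_{X_{-j}|s,y}$ with the uniform pmf on $\F^{K-1}$. Given $(\uX,Y)$, draw $\Xi$ according to this coupling. Under $Q$, the variable $\Xi$ is uniform and independent of $(S,Y)$.

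For the channel $V$ with uniform inputs, $X_{-j}$ is itself uniform and independent of $(S,Y)$. Therefore $Q(\Xi\ne X_{-j})=o(1)$. Since $Q(\ux)$ is bounded below, the same holds conditionally on each $\ux$. Let $B$ equal $\Xi$ with probability $\beta$ and be erased otherwise. Then $\hY=(Y,B)$ satisfies condition (a) of admissibility.

\emph{The receivers $J'$ and $J''$.} For $\delta>0$ and $\varrho\in\{0,\rho\}$, let
\[
a(\ux)=1-\frac{1-\delta}{qQ_j(x_j)},\qquad
N_\varrho(z|s)=\varrho\,1\{z=s\}+\frac{1-\varrho}{q}.
\]
Then $a(\ux)=\delta+o(1)$, and we may assume $a(\ux)\in[\delta/2,2\delta]$. With probability $a(\ux)$, the receiver $J(\delta,\varrho)$ outputs $x_{-j}$. We call this an output of the first kind. Otherwise it outputs a symbol $z$ drawn from $N_\varrho(\cdot|s)$, an output of the second kind. The two kinds are distinguishable.

An output of the first kind determines $X_{-j}$. For an output of the second kind,
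\[
Q(s,x_{-j},z)=\frac{1-\delta}{q}\,N_\varrho(z|s)\prod_{i\ne j}Q_i(x_i),
\]
which is a product in $s$ and $x_{-j}$. Thus condition (b) holds. We take $J'=J(\delta',\rho)$ and $J''=J(\delta'',0)$.

\emph{Condition (c).} We treat $(\hY,J'')$ and $(Y,J')$ together, regarding $Y$ as $\hY$ with $\beta=0$. In both cases the parameters satisfy $\beta\le\delta^2/(64m)$ and $9\delta^2\le c/4$. Given $p$, let $s^*$ be a most likely value of $S$, and put
\[
\theta=1-p(s^*),\qquad p^*=p(\cdot|s^*),\qquad Q^*=Q(\cdot|s^*),\qquad r=\|p^*-Q^*\|.
\]
For two inputs with the same sum, the rows of $\hY$ are within total variation distance $\beta+\varepsilon$. Also $Q(\ux|s)\ge1/(2m)$. Contraction and (\ref{eq:pinsker}) give
\[
D(p_{\hY|S}\|Q_{\hY|S}|p_S)\le(\beta+\varepsilon)(2mr^2+8m\theta).
\]
Let $d_s=\|p_{Y|s}-p_Y\|$. For $s\ne s^*$ in the support of $p_S$, we have $d_s+d_{s^*}\ge2\sigma-2\varepsilon\ge\sigma$. Since $p(s^*)\ge1/q$,
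\[
I_p(S;\hY)\ge I_p(S;Y)\ge\frac12\sum_sp(s)d_s^2\ge\frac1{2q}\sum_{s\ne s^*}p(s)(d_s^2+d_{s^*}^2)\ge c\theta .
\]
Hence, by (\ref{eq:Gamma}),
\begin{equation}\label{eq:upG}
\Gamma_{\hY}(p)\le(\beta+\varepsilon)(2mr^2+8m\theta)-c\theta .
\end{equation}

On the other side,
\[
\Gamma_J(p)=D(p_J\|Q^*_J)-\E_p\log\frac{Q(J|S)}{Q(J|s^*)} .
\]
The logarithm vanishes when $S=s^*$. In all cases it is at most $\log(1+\frac{q\rho}{1-\rho})+o(1)\le c/4+o(1)$.

To bound the divergence, keep only the outputs of the first kind. On the inputs with sum $s^*$, the map $\ux\mapsto x_{-j}$ is one-to-one. Since $\|p-p^*\|=2\theta$, we get $\|p_J-Q^*_J\|\ge\delta r/2-4\delta\theta$. By (\ref{eq:pinsker}),
\begin{equation}\label{eq:lowG}
\Gamma_J(p)\ge\frac{\delta^2r^2}{16}-8\delta^2\theta-\Big(\frac c4+o(1)\Big)\theta .
\end{equation}
Subtracting (\ref{eq:upG}) from (\ref{eq:lowG}) gives
\[
\Gamma_J(p)-\Gamma_{\hY}(p)\ge\Big(\frac{\delta^2}{32}-o(1)\Big)r^2+\Big(\frac c2-o(1)\Big)\theta\ge0 .
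\]

\emph{The inequality $D_{J'}\le D_{\hY}$.} Let $v=p-Q$. Then $\|v_Y\|\ge\sigma\|v_S\|-\varepsilon\|v\|$. The channel to $(Y,\Xi)$ converges to the channel $\ux\mapsto(V(\cdot|s),x_{-j})$. Applying the definition of $\sigma$ separately for each $x_{-j}$ gives $\|v_{(Y,\Xi)}\|\ge(\sigma-o(1))\|v\|$. Since $D_{\hY}=(1-\beta)D_Y+\beta D_{(Y,\Xi)}$ and $\beta\le\frac12$, the lower bound in (\ref{eq:pinsker}) yields
\begin{equation}\label{eq:lowD}
D_{\hY}(p)\ge\frac{\sigma^2}{8}\|v_S\|^2+\frac{\beta\sigma^2}{4}\|v\|^2 .
\end{equation}
Now apply the upper bound in (\ref{eq:pinsker}) to $J'$. Each output of the first kind has $Q$-probability at least $\delta'/(2m)$, and these outputs carry a total mass of at most $2\delta'\|v\|$ under $|v_{J'}|$. An output $z$ of the second kind has $Q$-probability $(1-\delta')/q$. Because $v$ sums to zero, $v_{J'}(z)=(1-\delta')\rho\,v_S(z)+o(1)\|v\|$. Therefore
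\[
D_{J'}(p)\le2q\rho^2\|v_S\|^2+(8m\delta'+o(1))\|v\|^2 .
\]
This is at most the right side of (\ref{eq:lowD}), since $2q\rho^2\le\sigma^2/8$ and $8m\delta'=\beta\sigma^2/8$.

\emph{The bound on $\Delta_j(J')$.} Given $x_{-j}$, the output $J'$ is in one-to-one correspondence with the output of a channel $\tilde J$ from $X_j$ alone. This channel emits a flag with probability $a(\ux)$, which depends only on $x_j$, and otherwise emits a symbol drawn from $N_\rho(\cdot|x_j)$. Since $X_j^n$ is independent of $X_{-j}^n$, we have $\Delta_j(J')=\Delta(\tilde J)$.

For a pmf $p$ on $\F$ and $v=p-Q_j$, we have $\|v_{\tilde J}\|\ge((1-\delta')\rho-o(1))\|v\|\ge\rho\|v\|/2$. By (\ref{eq:pinsker}) and $Q_j\ge1/(2q)$,
\[
D(p_{\tilde J}\|Q_{\tilde J})\ge\frac{\rho^2}{8}\|v\|^2\ge\kappa D(p\|Q_j).
\]
The right side is the function $D$ of the erasure channel that shows $X_j$ with probability $\kappa$. Lemma \ref{lem:compare} gives $\Delta_j(J')\ge E_j(\kappa)$.

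\emph{The bound on $\Delta(J'')$.} The outputs of the second kind of $J''$ are uniform symbols, and $a(\ux)\le2\delta''\le\eta$. So $J''$ can be simulated from an erasure channel that shows all of $\uX$ with probability $\eta$. Data processing and the independence of the users give $\Delta(J'')\le\sum_iE_i(\eta)$. \hfill$\blacksquare$

\section{The maximizing input distribution}\label{app:max}
We prove Lemma \ref{lem:max}. For the additive MAC defined by $V$,
\[
\Phi_\lambda=I(S;Y)-\sum_j\lambda_j\big(H(S)-H(X_j)\big),\qquad H(S)\ge H(X_j).
\]
Independence of the rows makes $I(S;Y)$ strictly concave in the law of $S$, so the uniform law is its only maximizer. Hence $u=0$ is the only maximizer of $\Phi_\lambda$ for this MAC. By compactness, all maximizers for $W$ tend to $u=0$ as $W\to V$, uniformly in $\lambda\in\Lambda$.

Let $\bar V$ be the average of the rows of $V$. As $(W,u)\to(V,0)$,
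\[
\sum_yW(y|\ux)\log Q(s|y)\to D(V(\cdot|s)\|\bar V)-\log q .
\]
Indeed, the terms with $V(y|s)>0$ converge, and the others vanish because $Q(\ux)W(y|\ux)\le Q(s|y)\le1$. The limit does not depend on $s$, since the uniform input achieves capacity. This proves (b) and shows that $\gamma\to0$.

Let $\varphi_W(u)=-H_Q(S|Y)$. Its gradient at $u=0$ is $(g_1,\dots,g_K)$. We claim that its Hessian tends to zero as $(W,u)\to(V,0)$.

The function $\varphi_W$ is a signed sum of terms $w\log w$, where $w=Q(s,y)$ or $w=Q(y)$. Each $w$ is a nonnegative combination of the products $\prod_j(1+u_j(x_j))$, so its first and second derivatives near $u=0$ are $O(w)$. The second derivatives of $w\log w$ are then $O(w(1+|\log w|))$, and the terms with $w\to0$ are negligible. The Hessian therefore converges to that of $\varphi_V$ at $0$. Now $\varphi_V=I(S;Y)-H(S)$ is a smooth function of the law of $S$ near the uniform law, and is stationary there. The law of $S$ differs from uniform by $O(|u|^2)$. Hence the limiting Hessian is zero, as claimed.

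Taylor's theorem now gives (c). The claim also shows that $\Phi_\lambda$ is strictly concave on a fixed small ball around $u=0$ when $W$ is close enough to $V$. That ball contains all the maximizers, so the maximizer is unique. Its stationarity condition reads $\lambda_ju_j=g_j+o(|u|)$. As $\lambda_j\ge\lambda_0$, this gives $|u|=O(\gamma)$, and then (a). \hfill$\blacksquare$

\section{Concluding Remarks}
The capacity problem for an arbitrary MAC remains open, and our results have three limits. First, the radius in Theorem \ref{thm:main} is small and has not been optimized. In particular, we do not claim that Example \ref{ex:pp} extends to $t=0.1$. Some restriction is unavoidable: for the erasure MAC with $\epsilon>1/4$, decoding both messages beats the rate $1-2\epsilon$ \cite{KHN}. Second, for unbalanced channels we have determined the capacity only up to $o(\gamma^2)$. Third, the sources are independent and uniform, and correlated sources are not covered. Since the hypotheses of Lemma \ref{lem:key} are single-letter inequalities, better choices of receivers can be tested channel by channel, which may enlarge the set on which nested coset codes are known to be optimal.

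\end{document}
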